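# The Communication Time of Distributed Convex Optimization with Many Workers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a subpolynomial factor, how much time compression can save in distributed smooth strongly convex optimization when the workers are numerous and communication is costly in both directions. In dimension $d$ and with condition number $\kappa$, the best published methods take time $\widetilde O(d\sqrt\kappa)$, while the known lower bounds for unrestricted protocols do not grow with $\kappa$. We prove that in high dimension every protocol needs time $d\,\kappa^{1/4-o(1)}$, however many workers take part. The bound allows arbitrary compressors, error feedback, personalized messages and unlimited local computation. Its proof combines a family of nearly orthogonal sparse vectors that Gaussian noise makes hard to tell apart with a reduction from interactive protocols to a Gaussian channel. A method running in time $O(d\kappa^{1/4}\log^5\kappa)$ shows that the exponent $1/4$ is exact.

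## 1 Introduction

A server and $n$ workers have to solve

$$\min_{x\in\mathbb R^d}\Big\{f(x)=\frac1n\sum_{i=1}^n f_i(x)\Big\},\tag{1}$$

where only worker $i$ knows $f_i$. Each worker has its own link to the server. The links operate in parallel, and the cost of a method is the time spent on them.

**Communication bottleneck.** Gorbunov, Kovalev, Makarenko and Richtárik [10] showed that biased compression with error feedback is compatible with linear convergence, using the DIANA shifts of [17]. They also analyzed compression in both directions. The purpose of such methods is to finish sooner than uncompressed ones. The benchmark is accelerated gradient descent, which takes time $\widetilde O(d\sqrt\kappa)$.

**Uplink and downlink.** On the uplink, independent compression errors average out. With enough workers, ADIANA sends only $\widetilde O(d+\sqrt\kappa)$ bits per worker [15, 12], but it still broadcasts $\widetilde O(d\sqrt\kappa)$ bits. The bidirectional methods 2Direction [27] and BiCoLoR [6] also have total cost $\widetilde O(d\sqrt\kappa)$, and [6] regards an improvement as unlikely. Sending different messages to different workers is known to help in nonconvex problems under an additional structural assumption [11, 3].

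**Lower bounds.** Known bounds that grow with the condition number restrict the algorithm. They assume a span condition [2], or let an adversary choose the compressors [13, 12]. The nonconvex scalability bounds of [11, 26] concern zero-respecting methods with random sparsifiers. For unrestricted protocols, the bounds of [25, 1] give $\Omega(d)$ bits per link at constant accuracy, with no growth in $\kappa$.

This leaves a basic question open. *With as many workers as we like, can the costs of dimension and conditioning be made additive, as on the uplink? If not, what is the best possible time?*

## 2 Summary of Contributions

**⋄ A lower bound for all protocols.** The costs cannot be made additive. For every $n\ge\kappa^2$ and all sufficiently large $d$, every protocol needs time $d\kappa^{1/4-o(1)}$ (Theorem 3.1). This is our main result. It continues to hold if the uplink is faster than the downlink by any fixed factor.

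**⋄ Sharpness.** Polynomially many workers suffice to reach time $\widetilde O(d\kappa^{1/4})$ (Theorem 3.2). So the optimal saving over accelerated gradient descent is a factor $\kappa^{1/4+o(1)}$.

**⋄ Results in the convex case.** Without strong convexity, the optimal time is $d\,(LR^2/\epsilon)^{1/4+o(1)}$ (Corollary 3.1).

**⋄ Two tools.** Lemma B.1 constructs nearly orthogonal families of vectors whose identity is hidden by noise. Lemma D.1 shows that an interactive protocol with a short downlink learns about this identity no more than a Gaussian channel would reveal.

**Table 1.** Communication time for many workers and large $d$, with logarithmic factors omitted.

| Result | Type | Time |
|---|---|---|
| EC-GD-DIANA, DIANAsr-DQ [10] | upper bound | $d\kappa$ |
| ADIANA [15], 2Direction [27], BiCoLoR [6] | upper bound | $d\kappa^{1/2}$ |
| **Theorem 3.2** | upper bound | $d\kappa^{1/4}$ |
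| Alistarh and Korhonen [1] | lower bound, all protocols | $d$ |
| **Theorem 3.1** | lower bound, all protocols | $d\kappa^{1/4-o(1)}$ |

## 3 Main Result

We first fix the problem class and the model. Throughout, $|\cdot|$ is the Euclidean norm.

**Assumption 3.1.** Each $f_i$ is $L$-smooth and $\mu$-strongly convex, and $\kappa=L/\mu$. The minimizer satisfies $|x^*|\le R$, and $|\nabla f_i(0)|\le LR$ for all $i$. All parties know $L,\mu,R$.

**Definition 3.1.** A *protocol* proceeds in ticks. In each tick, every link carries one bit in each direction. Each bit is an arbitrary measurable function of the sender's input, the bits it has received, and public randomness. At the end the server outputs $\hat x$. Let $\mathcal T(n,d,\kappa,\varepsilon)$ be the least number of ticks in which some protocol achieves $|\hat x-x^*|\le\varepsilon R$ with probability at least $2/3$ on every problem satisfying Assumption 3.1.

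Workers know their functions completely and compute for free. The server may send different bits to different workers.

**Theorem 3.1.** *There are absolute constants $C,\kappa_0$ such that, for all $\kappa\ge\kappa_0$, all $n\ge\kappa^2$ and all $d\ge d_0(n,\kappa)$,*

$$\mathcal T(n,d,\kappa,1/4)\ \ge\ d\,\kappa^{1/4}\exp\big(-C\sqrt{\ln\kappa\,\ln\ln\kappa}\big).$$

**Theorem 3.2.** *There is an absolute constant $c_0$ such that, for all $\kappa\ge2$, $n,d\ge\kappa^{c_0}$ and $\varepsilon\le1/4$,*

$$\mathcal T(n,d,\kappa,\varepsilon)=O\big(d\,\kappa^{1/4}\log^5\kappa\cdot\log\tfrac1\varepsilon\cdot\log\log\tfrac4\varepsilon\big).$$

**Corollary 3.1.** *For $n\ge\kappa^{\max\{2,c_0\}}$ and all sufficiently large $d$, we have $\mathcal T(n,d,\kappa,1/4)=d\kappa^{1/4+o(1)}$ as $\kappa\to\infty$. Suppose instead that the $f_i$ are only convex and that the goal is $f(\hat x)-f(x^*)\le\epsilon$. Then, for $n$ above a fixed power of $LR^2/\epsilon$ and sufficiently large $d$, the optimal time is $d(LR^2/\epsilon)^{1/4+o(1)}$.*

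*Proof.* The first claim combines the two theorems. For the convex lower bound, take $\mu=32\epsilon/R^2$, so that an $\epsilon$-solution lies within $R/4$ of $x^*$. For the upper bound, add $\frac{\epsilon}{2R^2}|x|^2$ to each $f_i$ and apply Theorem 3.2 with $\varepsilon$ of order $\sqrt{\epsilon/(LR^2)}$. ∎

Here is an informal account of the exponent. The hard function is a chain in the style of Nesterov [18]. It has $T$ links, each of coupling strength $\gamma$ and each held by a $1/T$ fraction of the workers, so that $\kappa\approx T^3/\gamma^2$. As in pointer chasing [19], a worker's link is hidden in a list of decoys, and recognizing it takes $\Omega(d)$ bits about the preceding link.

The decoys must not move the minimizer. This forces their correlation $\delta$ with the true link to be $O(1/T)$. Random decoys that hide a signal of strength $\gamma$ have $\delta\approx\gamma$, which would give only $T\approx\kappa^{1/5}$. Our code has $\delta\approx\gamma^2$, which gives $T\approx\kappa^{1/4}$.

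**Limitations.** The threshold $d_0(n,\kappa)$ is very large and we do not make it explicit, so Theorem 3.1 describes the high-dimensional limit. It is proved at constant accuracy, and a subpolynomial gap separates it from Theorem 3.2. The method of Theorem 3.2 uses many workers and exact local computation; we make no claim about its practical performance.

# Appendix

## A Basic Facts and Technical Lemmas

For a matrix, $\|\cdot\|$ is the operator norm. We use four standard facts.

**(F1)** [16, Theorem 5.17] If $O$ is Haar distributed on $SO(D)$ and $F$ is $\Lambda$-Lipschitz in the Frobenius norm, then $\mathbf P(F(O)\ge\mathbf EF(O)+t)\le e^{-(D-2)t^2/(24\Lambda^2)}$.

**(F2)** [7] For $m\le D$, all singular values of a standard Gaussian $m\times D$ matrix lie within $\sqrt m+t$ of $\sqrt D$, with probability at least $1-2e^{-t^2/2}$.

**(F3)** For every event $\mathcal E$, $P(\mathcal E)\le(\mathrm{KL}(P\|P')+\ln2)/\ln(1/P'(\mathcal E))$.

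**(F4)** The *leakage* of a channel with finitely many inputs $\theta$ and output densities $p_\theta$ is $\int\max_\theta p_\theta$; see [14]. It multiplies over product channels and does not increase under post-processing.

The next two lemmas are versions of the pinning argument [21] and of the Gaussian projection phenomenon [8]. Chakrabarti and Regev [5] used a related projection theorem for the Gap-Hamming problem.

**Lemma A.1.** *Let $v$ be a random unit vector and $k\ge1$. There is a function $\pi(v)$ with at most $2^k$ values such that $\mathbf E\|\mathrm{Cov}(v\mid\pi)\|\le2/\sqrt k$.*

*Proof.* Refine a partition $k$ times, starting from the trivial one. Split a part with mean $\bar v$ and covariance $\Sigma$ by the sign of $X=\langle u,v-\bar v\rangle$, where $u$ is a top unit eigenvector of $\Sigma$. Since $|X|\le2$, the expected squared norm of the conditional mean grows by at least $(\mathbf E|X|)^2\ge\|\Sigma\|^2/4$ on that part. The total growth is at most 1, so one of the partitions has $\mathbf E\|\Sigma\|^2\le4/k$. ∎

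**Lemma A.2.** *Let $v$ be a random unit vector with mean $\bar v$ and covariance $\Sigma$, and let $B$ be an independent standard Gaussian matrix. For every $\omega$,*

$$\mathbf E_B\Big|\mathbf E_ve^{\mathrm i\langle\omega,Bv\rangle}-e^{\mathrm i\langle\omega,B\bar v\rangle-|\omega|^2(1-|\bar v|^2)/2}\Big|^2\le5|\omega|^2\|\Sigma\|^{1/2}.$$

*Proof.* Let $z,z'$ be independent copies of $v-\bar v$. Put $\sigma^2=1-|\bar v|^2$ and $c=e^{-|\omega|^2\sigma^2/2}$. The left side equals

$$\mathbf Ee^{-|\omega|^2|z-z'|^2/2}-2c\,\mathbf Ee^{-|\omega|^2|z|^2/2}+c^2.$$

We have $|z|^2=\sigma^2-2\langle\bar v,z\rangle$. Both $\mathbf E|\langle\bar v,z\rangle|$ and $\mathbf E|\langle z,z'\rangle|$ are at most $\|\Sigma\|^{1/2}$. So the first expectation is within $3|\omega|^2\|\Sigma\|^{1/2}$ of $c^2$, and the second is within $|\omega|^2\|\Sigma\|^{1/2}$ of $c$. ∎

## B A Code with a Hidden Key

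The construction nests polynomial set systems of the kind used in [20]. Fix $\ell\ge1$ and a prime $q\ge8\ell$. Put

$$Q=q^\ell,\qquad k=4\ell+3,\qquad K=k+\ell,\qquad\Theta=\mathbb F_q^\ell.$$

A *pattern* $g$ consists of:

- a sign $\sigma(x)\in\{\pm1\}$ for each $x\in\mathbb F_q^\ell$;
- a polynomial $P_u\in\mathbb F_q[z]$ of degree less than $K$ for each word $u$ over $\mathbb F_q$ of length less than $\ell$.

The coefficients of $z^k,\dots,z^{K-1}$ must be the same for all $u$. They form the *key* $\theta(g)\in\Theta$. Adding polynomials and multiplying signs makes the patterns an abelian group $\Gamma$, written additively. The key map is a surjective homomorphism.

Define $w(g)\in\mathbb R^{Q^2}$, indexed by $\mathbb F_q^\ell\times\mathbb F_q^\ell$, as follows. For each $x$, it has the entry $\sigma(x)$ in position

$$\big(x,\ (P_\emptyset(x_1),P_{x_1}(x_2),\dots,P_{x_1\dots x_{\ell-1}}(x_\ell))\big).$$

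All other entries vanish, so $|w(g)|^2=Q$.

**Lemma B.1.**

1. *The product $\langle w(g),w(g')\rangle$ depends only on $g-g'$. If the keys differ, its absolute value is at most $K^\ell$.*
2. *Consider the channel that maps $\theta$ to $q^{-1/2}w(g)+\mathcal N(0,I)$, with $g$ uniform among patterns of key $\theta$. Its leakage is at most $1+1/(qQ)$.*

*Proof.* The inner product is the sum of the signs of $g-g'$ over those $x$ for which each $x_j$ is a root of the polynomial of $g-g'$ indexed by $x_1\dots x_{j-1}$. If the keys differ, all these polynomials are nonzero and have fewer than $K$ roots. This proves part 1.

For part 2, let $\Lambda_\theta$ be the output density relative to $\mathcal N(0,I)$. Integrating over the Gaussian and then over the signs gives

$$\langle\Lambda_\theta,\Lambda_{\theta'}\rangle_{L^2}=\mathbf E\,e^{\langle w(g),w(g')\rangle/q}=\mathbf E\cosh(1/q)^{Z}.$$

Here $Z$ is the size of generation $\ell$ of a branching process. Its offspring number $X$ counts the roots of a uniform polynomial with top coefficients $\theta-\theta'$. Thus

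$$\langle\Lambda_\theta,\Lambda_{\theta'}\rangle=1+\psi^{\circ\ell}(u_0),\qquad\psi(u)=\sum_{j\ge1}\mathbf E\binom Xju^j,\qquad u_0=\cosh(1/q)-1\le q^{-2}.$$

The values of the polynomial at any $k$ distinct points are independent and uniform. Hence $\mathbf E\binom Xj$ equals $\binom qjq^{-j}$ for $j\le k$, and is at most $\binom qjq^{-k}$ for $j>k$. Let $\psi_0$ be the sum of the first $k$ terms of $\psi$, which does not depend on the keys. For $0\le u\le1/q$,

$$0\le\psi(u)-\psi_0(u)\le qu^{k+1}\le\min\{u^2,q^{-k}\},\qquad\psi_0(u)\le u+u^2,\qquad0\le\psi_0'(u)\le e^{1/q}.$$

So $\psi(u)\le(1+2/q)u$, and all $\ell$ iterates stay below $1/q$. The iterates for two different values of $\theta-\theta'$ therefore end at most $\ell e^{\ell/q}q^{-k}\le2\ell q^{-k}$ apart. Consequently,

$$\|\Lambda_\theta-\Lambda_{\theta'}\|_{L^2}^2\le4\ell q^{-k}\le q^{1-k}=(qQ^2)^{-2}.$$

The leakage is at most $1+\sum_\theta\|\Lambda_\theta-\Lambda_0\|_{L^1}\le1+1/(qQ)$. ∎

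## C The Hard Instance

### C.1 Parameters and conventions

Let $C_1=10^7$, let $c_1>0$ be a sufficiently small absolute constant, and let $\kappa$ be large. Take $\ell=\lceil\sqrt{\ln\kappa/\ln\ln\kappa}\,\rceil$, and let $q$ be the largest prime with $2C_1q^{4\ell+1}\le\kappa$. Set

$$\delta=\frac{2K^\ell}Q,\qquad T=\Big\lfloor\frac{c_1}\delta\Big\rfloor,\qquad\mu=\frac1{C_1qQT^3},\qquad\nu=\mu^2.$$

Since $T\le Q$, we have $(1+\mu)/\mu\le\kappa$. Bertrand's postulate gives $q\ge8\ell$ and

$$T\ge\kappa^{1/4}\exp\big(-O(\ell\ln\ell+\ell^{-1}\ln\kappa)\big)=\kappa^{1/4}\exp\big(-O(\sqrt{\ln\kappa\ln\ln\kappa})\big).\tag{2}$$

The parameters that depend on $d$ are

$$N=\Big\lfloor\frac d{100Q^2}\Big\rfloor,\qquad m=NQ^2,\qquad M=\lceil e^{4N/Q}\rceil,\qquad\gamma^2=\frac{NQ}{qd}\in\Big[\frac1{200qQ},\frac1{100qQ}\Big].$$

We divide $\mathbb R^m$ into $N$ *cells* of $Q^2$ coordinates each. For $g\in\Gamma^N$, define $\theta(g)$ and $w(g)$ cell by cell, and put $\hat w(g)=w(g)/\sqrt{NQ}$, a unit vector.

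The instance has one more integer parameter $r$. **In Appendices C and D, $\kappa$ and $n$ are fixed, $r\to\infty$, and $d$ grows sufficiently fast with $r$.** The symbol $o(1)$ refers to this limit. From here on, constants in $O(\cdot)$ do not depend on $r$ or $d$. Constants $C_r$ may depend on $r$, but not on $d$ or the protocol. We take $d$ so large that $C_r/\ln d\to0$ for each such constant below, simultaneously for all block sizes $s\le r$ in Appendix D.

### C.2 Construction

**Candidates.** Split $\mathbb R^d$ into two coordinate halves. For each *stage* $t\in[T]$ we have $r$ *candidates* $e_{t,1},\dots,e_{t,r}$, the columns of a matrix $E_t$. The candidates of all odd stages form a uniformly random orthonormal system in the first half. Those of even stages form an independent such system in the second half.

Let $H_t$ be the subspace of the half containing $E_t$ that is orthogonal to the candidates of all other stages. Draw independent uniform *pointers* $p_1,\dots,p_T\in[r]$, and put

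$$v_t=e_{t,p_t},\qquad x^\circ=T^{-1/2}\sum_{t=1}^Tv_t.$$

**Types.** Divide the workers as evenly as possible into types $0,\dots,T-1$, with $n_t\ge n/(2T)$ workers of type $t$. Workers of type 0 hold

$$f_i(x)=\frac\mu2|x|^2-\frac n{n_0}\mu\sqrt T\langle v_1,x\rangle.$$

Each worker of type $t\ge1$ receives two $m\times d$ matrices and a list. These are generated with fresh randomness for each worker, starting from independent uniform $a_1,\dots,a_r,b_1,\dots,b_r\in\Gamma^N$.

**The matrix $A$.** Generate $y_p\in\mathbb R^m$ independently over candidates $p$ and cells $c$. With probability $\nu$ the cell is *erased*, and $y_{p,c}\sim\mathcal N(0,I)$. Otherwise $y_{p,c}\sim\mathcal N(q^{-1/2}w(a_{p,c}),\nu I)$. With $G$ standard Gaussian and $P_H$ denoting orthogonal projection, let

$$A=G(P_{H_t}-E_tE_t^\top)+\sum_py_pe_{t,p}^\top.$$

**The matrix $C$.** Let $Y$ have columns $\hat w(b_p)/2$. Replace $Y$ by $0$ if $\|Y\|>1$. The independent signs make the columns nearly orthogonal, so this happens with probability $o(1)$. Let

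$$C=YE_{t+1}^\top+(I-YY^\top)^{1/2}U,$$

where the rows of $U$ are a uniform orthonormal system in $H_{t+1}$ orthogonal to $E_{t+1}$. Then $CC^\top=I$. Given $H_{t+1}$ and $b_1,\dots,b_r$, the law of $C$ is invariant under all orthogonal maps of $H_{t+1}$, and hence uniform. It follows that

$$(b_1,\dots,b_r)\ \text{ is independent of }\ (A,C,a_{p_t}).\tag{3}$$

**The list.** Write $a=a_{p_t}$ and $b=b_{p_{t+1}}$. Draw $M$ independent uniform *decoys* from $\Theta^N\times\Gamma^N$. Overwrite one of them, at a uniform position, by the *true entry*

$$\eta=(\theta(a),\,b-a).$$

**The function.** Define

$$\mathcal U=\big\{d^{-1/2}A^\top\hat w(g)-2\gamma C^\top\hat w(g+\Delta):\ (\theta,\Delta)\text{ is in the list},\ \theta(g)=\theta\big\}.$$

Let $\varphi_i$ be the Moreau envelope, with parameter 1, of $\frac12\max_{u\in\mathcal U}\langle u,\cdot\rangle^2$. Put $f_i=\varphi_i+\frac\mu2|\cdot|^2$. The function $\varphi_i$ is convex and 1-smooth, $\nabla\varphi_i(0)=0$, and

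$$\max_{u\in\mathcal U}\frac{\langle u,x\rangle^2}{2(1+|u|^2)}\le\varphi_i(x)\le\frac12\max_{u\in\mathcal U}\langle u,x\rangle^2.\tag{4}$$

### C.3 The minimizer

**Lemma C.1.** *With probability at least $0.9$, $|x^*-x^\circ|\le0.1$. On this event Assumption 3.1 holds with $L=\kappa\mu$ and $R=2$.*

*Proof.* With probability $1-o(1)$, the following hold for all workers:

- $\|Y\|\le1$ before replacement.
- $\|A\|\le\sqrt d$, by (F2). Hence $|u|\le2$ on $\mathcal U$.
- For each decoy $(\theta,\Delta)$, the key $\theta$ agrees with $\theta(a)$ in at most $8N/Q$ cells, and $\theta+\theta(\Delta)$ agrees with $\theta(b)$ in at most $8N/Q$ cells.

For the last item, each condition fails with probability at most $(e/8)^{8N/Q}\le e^{-8N/Q}$, and there are at most $2nM$ conditions. We work on this event.

*The value at $x^\circ$.* Put $\xi=(y_{p_t}-q^{-1/2}w(a))/\sqrt d$, so that $\mathbf E|\xi|^2\le\nu$. For the vector $u\in\mathcal U$ given by $(\theta,\Delta)$ and $g$,

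$$\sqrt T\langle u,x^\circ\rangle=\gamma\langle\hat w(g),\hat w(a)\rangle-\gamma\langle\hat w(g+\Delta),\hat w(b)\rangle+\langle\hat w(g),\xi\rangle.$$

By Lemma B.1(1), the first two terms cancel for the true entry. For a decoy, each is at most $\gamma(8+K^\ell)/Q\le\gamma\delta$ in absolute value. So $\varphi_i(x^\circ)\le(4\gamma^2\delta^2+|\xi|^2)/T$. Therefore $X=\frac1n\sum_i\varphi_i(x^\circ)$ is bounded by a variable of mean at most $c_1^2C_1\mu+\nu$. Here $\varphi_i=0$ for type 0.

*The chain.* Let $u_i\in\mathcal U$ be given by the true entry and $g=a$. Given the candidates and pointers, the $u_i$ of type $t$ are i.i.d. Their second moment is bounded by an absolute constant, and their mean is $\gamma((1-\nu)v_t-v_{t+1})+o(1)$. Write their average as $\gamma(v_t-v_{t+1})+z_t$, and put $\zeta=T^{-1}\sum_t|z_t|^2$. Then $\mathbf E\zeta$ is at most $\nu^2+o(1)$ plus an absolute constant times $T/n$.

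Recall that $n\ge\kappa^2$ and $\mu\ge2/\kappa$. For small $c_1$ and large $\kappa$, Markov's inequality gives $X,\zeta\le10^{-3}\mu$ with probability at least $0.95$.

Put $x_t=\langle v_t,x\rangle$ and $D^2=\sum_{t<T}(x_t-x_{t+1})^2$. By (4) and Jensen's inequality,

$$\frac1n\sum_i\varphi_i(x)\ge\frac{\gamma^2D^2}{40T}-\frac\zeta{20}|x|^2.$$

Moreover,

$$f(x)+\frac\mu2=\frac1n\sum_i\varphi_i(x)+\frac\mu2|x-x^\circ|^2+\mu\big(\langle x^\circ,x\rangle-\sqrt Tx_1\big).$$

The last bracket vanishes at $x^\circ$, and it is always at least $-TD$. Using $f(x^*)\le f(x^\circ)$ and minimizing over $D$, we obtain

$$\frac\mu2|x^*-x^\circ|^2\le X+\frac{10\mu^2T^3}{\gamma^2}+\frac\zeta{10}\big(1+|x^*-x^\circ|^2\big).$$

The middle term is at most $2000\mu/C_1$, so $|x^*-x^\circ|\le0.1$. Finally, $|\nabla f_i(0)|\le2T^{3/2}\mu\le LR$ for all $i$. ∎

## D Proof of Theorem 3.1

Let $\alpha=10^{-5}$, and call $\lfloor\alpha d\rfloor$ consecutive ticks a *window*. Fix a deterministic protocol and pad it to $T$ windows. A worker of type $t\ge1$ may use its whole *input* $(A,C,\text{list})$, which determines its function.

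For $t\in[T]$, **world $t$** is the experiment of Appendix C in which workers of types $t,\dots,T-1$ keep all their decoys and receive no true entry. World $T$ is the real instance. In world $t$, the pointers $p_{t+1},\dots,p_T$ are independent of the candidates, the inputs and the transcript.

**Proposition D.1.** *Let $1\le t<T$. Consider the first $t$ windows of the transcript, jointly with all random variables of the construction except the lists of type $t$. Their laws in worlds $t$ and $t+1$ are at total variation distance $o(1)$.*

We prove this by induction. Fix $t$ and, if $t>1$, assume the proposition for $t-1$. In Sections D.1 and D.2, $\mathbf P$ refers to world $t$. We fix one worker of type $t$ and let $\tau$ be the transcript of its link during the first $t$ windows. Its length is $O(d)$. We use no other property of the uplink, which is why a faster uplink does not affect the theorem.

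### D.1 Reduction to a Gaussian channel

Fix an integer $s$, on which constants may now depend. Group the cells into $\lfloor N/s\rfloor$ *blocks* of $s$ cells, with fewer than $s$ cells left over. Let $\theta_j\in\Theta^s$ be the part of $\theta(a)$ in block $j$. The *relative size* of a subset of a finite set is the fraction of elements it contains.

**Lemma D.1.** *Let $j$ be a uniformly random block. Let $\mathcal B_j\subseteq\Theta^s$ be determined by $(j,A,C,\tau,\theta_1,\dots,\theta_{j-1})$ and have relative size at most $\beta$. Then*

$$\mathbf P(\theta_j\in\mathcal B_j)\le\beta\big(1+1/(qQ)\big)^s+o(1).$$

*Proof.* Write $p=p_t$, $v=v_t$, $E=E_t$ and $e_{p'}=e_{t,p'}$. Let $B$ be the rows of $A$ in block $j$, and let $S=Bv$.

Call a candidate *absent* from a block if all its $s$ cells there are erased. Call a block *void* if all $r$ candidates are absent from it. The rows of a void block are standard Gaussian vectors in $H_t$, independent of $E$. Let $J$ be the set of candidates other than $p$ that are not absent from block $j$.

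Let $Z$ consist of:

- $j$, $p$, $J$, $(e_{p'})_{p'\in J}$, $H_t$ and $C$;
- the patterns $a_1,\dots,a_r$ outside block $j$;
- the set of void blocks other than $j$;
- all rows of $A$ that lie neither in block $j$ nor in a void block.

Let $X$ consist of $E$ and the inputs of all other workers. We use two auxiliary laws:

- $\mathbf P_1$ is $\mathbf P$ conditioned on $p$ being absent from block $j$, an event of probability $\nu^s$.
- $\mathbf P_0$ is $\mathbf P$ conditioned on block $j$ being void, an event of probability $\nu^{sr}$. Under $\mathbf P_0$, the set $J$ is then redrawn independently from its $\mathbf P$-law given $p$.

The construction gives the following statements about the triple $(Z,X,\text{input})$.

**(a)** Under $\mathbf P_0$, the input and $X$ are independent given $Z$. Indeed, the part of the input missing from $Z$ consists of void rows and decoys.

**(b)** The density of $\mathbf P_1$ relative to $\mathbf P_0$ is a function of $(Z,B)$ bounded by $C_r$. It is a product over $p'\in J$ of functions of $Be_{p'}$, each bounded because $\nu<1$.

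**(c)** Under $\mathbf P_1$, $S\sim\mathcal N(0,I)$. Under $\mathbf P$, given $\theta_j=\theta$, the triple has density $h_\theta(S)$ relative to $\mathbf P_1$. Here $h_\theta$ is the average, over $g\in\Gamma^s$ of key $\theta$, of

$$\prod_{c=1}^s\left[\nu+(1-\nu)\frac{\mathcal N(S_c;\,q^{-1/2}w(g_c),\nu I)}{\mathcal N(S_c;\,0,I)}\right].$$

Each factor is a constant plus a Gaussian function. So $h_\theta$ is the Fourier transform of a finite complex measure that does not depend on $r$ or $d$.

*Step 1: pinning.* The pairs $(\text{input},X)$ producing a given $\tau$ form a product set. By (a), the input and $X$ thus remain independent under $\mathbf P_0$ given $(Z,\tau)$.

Apply Lemma A.1, with $\lfloor\sqrt d\rfloor$ bits, to the conditional law of $v$ given $(Z,\tau)$. Call the resulting label $\pi$, and put $\mathcal V=(Z,\tau,\pi,\text{input})$. By (b), the conditional law of $v$ given $\mathcal V$ is the same under $\mathbf P_0$ and $\mathbf P_1$. It depends only on $(Z,\tau,\pi)$. Denote its mean and covariance by $\bar v$ and $\Sigma$. Then $\mathbf E_0\|\Sigma\|\le3d^{-1/4}$.

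*Step 2: the posterior mean is short.* We claim that

$$\mathbf P_1(|\bar v|>1/2)=o(1).\tag{5}$$

Let $u(Z,\tau,\pi)=\bar v/|\bar v|$, taken to be an arbitrary unit vector where this is undefined. If $|\bar v|>1/2$, then $\langle v,u\rangle\ge1/4$ has conditional probability at least $1/3$. So it suffices to show $\mathbf P_1(\langle v,u\rangle\ge1/4)=o(1)$.

When $p$ is absent, $J$ is the set of *all* candidates not absent from block $j$. In this step we read $J$ in that way. Then $Z=(p,Z_0)$ on the event that $p$ is absent, where $Z_0$ does not involve $p$.

The input and the downlink bits determine $\tau$. Write the downlink bits as $(\sigma_0,\sigma_1)$, where $\sigma_1$ belongs to window $t$. Say that a string $\sigma_0$ *exposes* $p'\notin J$ if there are $\sigma_1$ and $\pi$ with

$$\big\langle e_{p'},\,u((p',Z_0),\tau,\pi)\big\rangle\ge1/4.$$

Let $W$ be the span of $(e_{p'})_{p'\in J}$ and the rows of $A$ listed in $Z_0$. With probability $1-o(1)$, all $|y_{p'}|$ are at most $\sqrt d/20$. By (F2), the least singular value $\varsigma$ of $G(P_{H_t}-EE^\top)$ is at least $\sqrt d/2$ with probability $1-o(1)$. Then every $p'\notin J$ satisfies

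$$|P_We_{p'}|\le|y_{p'}|/\varsigma\le1/8.$$

Given $Z_0$, the rest of the input is independent of $E$. So, given $Z_0$ and the input, the law of $E$ is invariant under rotations of $H_t\cap W^\perp$. This space has dimension at least $d/3+2$.

Fix $T$ candidates outside $J$, a string $\sigma_0$, and a pair $(\sigma_1,\pi)$ for each of these candidates. This fixes unit vectors $u_{p'}$. As a function of the rotation, $\sum_{p'}\langle(I-P_W)e_{p'},u_{p'}\rangle$ is linear and $\sqrt T$-Lipschitz. By (F1), it reaches $T/8$ with probability at most $e^{-Td/4608}$.

The number of choices is at most $2^r2^{T(2\alpha d+\sqrt d)}\le e^{Td/10^4}$. Therefore, with probability $1-o(1)$, *no string $\sigma_0$ exposes $T$ candidates.* For $t>1$, this event has the same probability in worlds $t-1$ and $t$.

In world $t-1$, the pointer $p$ is independent of $E$, $Z_0$, the input and the actual $\sigma_0$. So $p$ is exposed with probability at most $T/r+o(1)=o(1)$. The induction hypothesis transfers this bound to world $t$. For $t=1$ the string $\sigma_0$ is empty, and the same bound holds directly in world 1. Dividing by $\nu^s$ proves (5).

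*Step 3: the block is generic.* Let $\mathcal Y$ comprise $X$, all candidates, pointers, patterns and erasure indicators, the matrix $C$, and the rows of $A$ outside void blocks. Given $\mathcal Y$, the void blocks are independent. Their conditional mutual informations with $\tau$ therefore sum to at most the length of $\tau$. Averaging over $j$ gives

$$I_{\mathbf P_0}(B;\tau\mid\mathcal Y,j)\le\frac{O(d)}{\nu^{sr}\lfloor N/s\rfloor}\le C_r.$$

Under $\mathbf P_0$, $Z$ is a function of $(\mathcal Y,j,J)$, and $B$ depends on this triple only through $H_t$. The redrawn set $J$ plays no role in the protocol. Also, $\pi$ is independent of $B$ given $(Z,\tau)$. Hence

$$I_{\mathbf P_0}(B;\tau,\pi\mid Z)\le C_r.\tag{6}$$

For fixed $\omega$, define the following function of $(B,Z,\tau,\pi)$:

$$D_\omega=\Big|\mathbf E_1[e^{\mathrm i\langle\omega,S\rangle}\mid\mathcal V]-e^{\mathrm i\langle\omega,B\bar v\rangle-|\omega|^2(1-|\bar v|^2)/2}\Big|.$$

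Suppose we start from $\mathbf P_0$ and redraw $B$ independently, given $Z$. Lemma A.2 then gives $\mathbf ED_\omega^2=O(|\omega|^2d^{-1/8})$. So $D_\omega>d^{-1/32}$ has probability at most $d^{-1/32}$ for large $d$.

By (6) and (F3), the same event has $\mathbf P_0$-probability at most $C_r/\ln d$. By (b), such a bound also holds under $\mathbf P_1$. Thus $\mathbf E_1D_\omega=o(1)$.

*Step 4: identifying the channel.* With $\xi$ a fresh standard Gaussian vector, put

$$S'=B\bar v+\big(\tfrac12-|\bar v|^2\big)_+^{1/2}\,\xi.$$

Steps 2 and 3 show that, for every $\omega$,

$$\mathbf E_1[e^{\mathrm i\langle\omega,S\rangle}\mid\mathcal V]-e^{-|\omega|^2/4}\,\mathbf E_1[e^{\mathrm i\langle\omega,S'\rangle}\mid\mathcal V]\longrightarrow0\quad\text{in }L^1(\mathbf P_1).\tag{7}$$

Take expectations and use $S\sim\mathcal N(0,I)$. Lévy's continuity theorem shows that $S'$ converges in law to $\mathcal N(0,I/2)$.

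Let $\tilde h_\theta=h_\theta*\mathcal N(0,I/2)$, a bounded continuous function. Integrating (7) against the Fourier measure of $h_\theta$ gives

$$\mathbf E_1[h_\theta(S)\mid\mathcal V]-\mathbf E_1[\tilde h_\theta(S')\mid\mathcal V]\longrightarrow0\quad\text{in }L^1(\mathbf P_1).$$

The set $\mathcal B_j$ is determined by $\mathcal V$. Hence, by (c),

$$\mathbf P(\theta_j\in\mathcal B_j)=Q^{-s}\,\mathbf E_1\sum_{\theta\in\mathcal B_j}h_\theta(S)\le\beta\int\max_\theta\tilde h_\theta\;d\mathcal N(0,I/2)+o(1).$$

The measure $\tilde h_\theta\,\mathcal N(0,I/2)$ is the law of $\frac12(S+\mathcal N(0,I))$ when $S$ has law $h_\theta\,\mathcal N(0,I)$. So the integral is the leakage of this channel. The channel is obtained from $s$ independent copies of the one in Lemma B.1(2) by adding noise, erasing cells and rescaling. Now apply (F4). ∎

### D.2 The true entry cannot be singled out

**Lemma D.2.** *Let $\mathcal B\subseteq\Theta^N\times\Gamma^N$ be determined by $(A,C,\tau)$ and have relative size at most $M^{-1/2}$. Then $\mathbf P(\eta\in\mathcal B)=o(1)$.*

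*Proof.* Let $\mathcal K$ be the set of keys $\theta$ for which $\{\Delta:(\theta,\Delta)\in\mathcal B\}$ has relative size greater than $M^{-1/4}$. Then $\mathcal K$ has relative size at most $M^{-1/4}\le e^{-N/Q}$.

*First we show $\mathbf P(\theta(a)\in\mathcal K)=o(1)$.* Let $\rho$ be $Q^N$ times the posterior probability of the actual key $\theta(a)$ given $(A,C,\tau)$. Let $\rho_j\le Q^s$ be $Q^s$ times the posterior probability of the actual $\theta_j$ given $(A,C,\tau,\theta_1,\dots,\theta_{j-1})$. The chain rule gives $\rho\le Q^s\prod_j\rho_j$.

The values of $\theta_j$ with $\rho_j>e^{s/(4Q)}$ form a set of relative size at most $e^{-s/(4Q)}$. Since $q\ge8$, Lemma D.1 bounds the expected fraction of blocks taking such a value by $e^{-s/(8Q)}+o(1)$. If this fraction is at most $1/(5Q\ln Q)$, then

$$\ln\rho\le\frac N{4Q}+\frac N{5Q}+s\ln Q\le\frac N{2Q}.$$

Also, $\mathbf P(\theta(a)\in\mathcal K,\ \rho\le e^{N/(2Q)})\le e^{-N/(2Q)}$. By Markov's inequality,

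$$\limsup\mathbf P(\theta(a)\in\mathcal K)\le5Q\ln Q\cdot e^{-s/(8Q)}.$$

The left side does not depend on $s$, so it is zero.

*Now suppose $\theta(a)\notin\mathcal K$.* Then $\eta\in\mathcal B$ requires $b$ to lie in a set of relative size at most $e^{-N/Q}$ determined by $(A,C,a,\tau)$. Fix a value of $\tau$ and $h$ indices. By (3), the corresponding $b_{p'}$ all lie in this set with probability at most $e^{-hN/Q}$.

There are $2^{O(d)}$ values of $\tau$ and at most $2^r$ index sets. So, for a suitable $h=O(1)$, with probability $1-o(1)$ no value of $\tau$ captures $h$ of the $b_{p'}$. In world $t$, the pointer $p_{t+1}$ is independent of all these variables and of the actual $\tau$. Thus $b=b_{p_{t+1}}$ is captured with probability at most $h/r+o(1)$. ∎

### D.3 Proof of Proposition D.1

For worker $i$ of type $t$, let $\mathcal L_i$ be the set of lists for which its outgoing bits agree with $\tau_i$, given its matrices and its incoming bits. Let $\lambda_i$ be the relative size of $\mathcal L_i$. Choose a uniform list from $\mathcal L_i$ and a uniform position in it. Let $g_i$ be the density of the resulting entry relative to the uniform law.

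Condition on all variables except the lists of type $t$. A transcript of the first $t$ windows that is consistent with the server and the other types has probability

$$\prod_i\lambda_i\ \text{ in world }t,\qquad\prod_i\lambda_i\,g_i(\eta_i)\ \text{ in world }t+1.$$

The total variation distance is therefore $\mathbf E\big(1-\prod_ig_i(\eta_i)\big)_+$, with the expectation taken in world $t$.

Each value of $\tau_i$ has conditional probability at most its $\lambda_i$. Summing over these values shows that $\ln(1/\lambda_i)=O(d)$ except with probability $1/d$. Superadditivity and convexity of relative entropy give

$$\mathrm{KL}(g_i\,\|\,\text{uniform})\le\frac{\ln(1/\lambda_i)}M.$$

For $0\le g\le1$ we have $g\ln g-g+1\ge(1-g)^2/2$, and the left side is nonnegative for all $g\ge0$. So, outside the exceptional event, $\{g_i<1-1/d\}$ has relative size at most $O(d^3)/M\le M^{-1/2}$. This set is determined by $(A,C,\tau_i)$; on the exceptional event replace it by the empty set.

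By Lemma D.2, $g_i(\eta_i)\ge1-1/d$ for all workers of type $t$, with probability $1-o(1)$. The distance is at most $n/d+o(1)=o(1)$. ∎

### D.4 Conclusion

Put $t_0=\lfloor T/2\rfloor$. Suppose that, for arbitrarily large $d$, some protocol achieves accuracy $\varepsilon=1/4$ within $t_0$ windows. By rescaling, it applies to the instance of Appendix C. For each $r$, choose such a $d$ large enough for the convention of Section C.1.

Projecting the output onto the ball of radius $R=2$ does not increase its error, so assume $|\hat x|\le2$. By Lemma C.1, we can fix the public randomness so that, with probability at least $0.6$,

$$|\hat x-x^\circ|\le\tfrac12+0.1.\tag{8}$$

Apply Proposition D.1 for $t=t_0,\dots,T-1$. The joint law of $\hat x$, the candidates and the pointers is then within $o(1)$ of its law in world $t_0$. In that world, $p_t$ is independent of $\hat x$ and $E_t$ for every $t>t_0$. Hence $\mathbf E\langle\hat x,v_t\rangle^2\le4/r$ for these $t$. So, with probability $1-o(1)$,

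$$|\hat x-x^\circ|^2\ge\sum_{t>t_0}\big(T^{-1/2}-\langle\hat x,v_t\rangle\big)^2\ge\tfrac12-o(1).$$

This contradicts (8). Therefore $\mathcal T(n,d,\kappa,1/4)>t_0\lfloor\alpha d\rfloor$ for all large $d$, and (2) completes the proof. ∎

## E Proof of Theorem 3.2

The notation of this appendix is independent of Appendices B–D. The method combines the proximal point algorithm [22], randomized smoothing [9], dithered quantization [24] and Halpern iteration as analyzed in [23]. Smoothing also underlies the cheap solution of local subproblems in [4].

Rescale so that $\mu=R=1$ and $L=\kappa$. We first reach accuracy $1/20$ with probability at least $0.9$. Below, $\mathrm{poly}(\kappa)$ denotes a fixed power of $\kappa$, and $c_0$ is chosen last.

### E.1 Smoothing

Set

$$T=\lceil\kappa^{1/4}\rceil,\qquad\lambda=T/\kappa,\qquad\rho=\sqrt\lambda/10\ge T^{-3/2}/10,\qquad s=\rho/\sqrt d.$$

Let $h_i=f_i-\frac12|\cdot|^2$, and let $M_i$ be its Moreau envelope with parameter $\lambda$. Put $\widetilde M_i=\mathbf EM_i(\cdot+\xi)$, where $\xi$ is uniform on $[-s/2,s/2]^d$.

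Both $M_i$ and $\widetilde M_i$ are convex and $(\lambda+1/\kappa)^{-1}$-smooth. Hence $\widetilde M_i^*-\frac\lambda2|\cdot|^2$ is $(1/\kappa)$-strongly convex. It is the conjugate of a convex $\kappa$-smooth function $\tilde h_i$, whose Moreau envelope is $\widetilde M_i$.

We have $0\le\widetilde M_i-M_i\le\rho^2/(24\lambda)=1/2400$. Taking conjugates gives $0\le\tilde h_i-h_i\le1/2400$. In particular, $|\nabla\tilde h_i(0)|\le2\kappa$.

Let $x_\beta$ minimize $\frac\beta2|x|^2+\frac1n\sum_i\tilde h_i(x)$. Then $|x_1-x^*|\le0.03$, and $|x_\beta|\le|x_1|\le1.03$ for $\beta\ge1$.

### E.2 An outer loop with predictable iterates

For $z=(x,u_1,\dots,u_n)$ and $\bar u=\frac1n\sum_iu_i$, define

$$\|z\|_\beta^2=|x|^2+\frac1{\beta\kappa n}\sum_i|u_i|^2,\qquad F_\beta(z)=\Big(x+\frac{\bar u}\beta,\ \big(\kappa(\partial\tilde h_i^*(u_i)-x)\big)_i\Big).$$

The operator $F_\beta$ is maximal and 1-strongly monotone in this norm. Its zero is $z_\beta=(x_\beta,(\nabla\tilde h_i(x_\beta))_i)$. Its resolvent $\mathcal J=(I+F_\beta/T)^{-1}$ satisfies

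$$(1+1/T)\|\mathcal Jz-\mathcal Jz'\|_\beta^2\le\langle\mathcal Jz-\mathcal Jz',z-z'\rangle_\beta.\tag{9}$$

Put $\eta=1/(200T^3)$, and let $\beta_0$ be the least power of two exceeding $100\kappa T^2$. Start from $x=0$ and $u_i=\nabla\tilde h_i(0)$. Run one *phase* for each $\beta=\beta_0,\beta_0/2,\dots,1$.

A phase starts from the current point $z^0$ and makes $K=O(T\log\kappa)$ steps. With $g^k=(1-k/T)_+x^0$, step $k$ is as follows.

1. The server approximates the minimizer $\hat x^{k+1}$ of
$$\Phi(x)=\frac T2|x-x^k|^2+\frac12|x|^2+\langle g^k,x\rangle+\frac1{\beta n}\sum_i\widetilde M_i(x+\lambda u_i^k).$$
2. It broadcasts a point $x^{k+1}$ within $\eta/(2\kappa)$ of $\hat x^{k+1}$.
3. Each worker sets $u_i^{k+1}=\nabla\widetilde M_i(x^{k+1}+\lambda u_i^k)$.

With $\hat x^{k+1}$ in place of $x^{k+1}$, these formulas compute $\hat z^{k+1}=\mathcal J(z^k-(g^k,0)/T)$. Since $\nabla\widetilde M_i$ is $(1/\lambda)$-Lipschitz, $\|z^{k+1}-\hat z^{k+1}\|_\beta\le\eta$.

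All parties know the prediction $p^k=2x^k-x^{k-1}$, where $x^{-1}=x^0$. Let $\delta_k=|\hat x^{k+1}-p^k|$.

**Lemma E.1.** *If $\|z^0-z_{2\beta}\|_{2\beta}\le3T\eta$, then $\|z^K-z_\beta\|_\beta\le3T\eta$. Moreover, $|x^k|$ and $\delta_k$ are bounded by absolute constants, and $\sum_{k<K}\delta_k\le30K\rho$.*

*Proof.* We use the norm $\|\cdot\|_\beta$, which is at most $\sqrt2\|\cdot\|_{2\beta}$. The point $z_{2\beta}$ is the zero of $F_\beta+(x_{2\beta},0)$. So the zero $z^\circ$ of $F_\beta+(x^0,0)$ satisfies $\|z^0-z^\circ\|\le8T\eta=1/(25T^2)$.

Set $\hat z^{-1}=\hat z^0=z^\circ$, $g^{-1}=x^0$ and $e^{-1}=0$. For $k\ge0$, set $e^k=z^k-\hat z^k$. Then, for $k\ge-1$,

$$\hat z^{k+1}=\mathcal J(\hat z^k+d^k),\qquad d^k=e^k-(g^k,0)/T.$$

Since $|x^0|\le1.05$, we have $\|d^k-d^{k-1}\|\le2/T^2$. For $\Delta^k=\hat z^{k+1}-\hat z^k$, inequality (9) gives

$$(1+1/T)\|\Delta^k\|^2\le\langle\Delta^k,\Delta^{k-1}\rangle+\frac2{T^2}\|\Delta^k\|.$$

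As $\Delta^{-1}=0$, induction yields $\|\Delta^k\|\le2/T$. Substituting this back,

$$\|\Delta^k\|^2-\|\Delta^{k-1}\|^2+\|\Delta^k-\Delta^{k-1}\|^2\le8/T^3.$$

Sum over $k$, apply the Cauchy–Schwarz inequality, and use $\delta_k\le\|\Delta^k-\Delta^{k-1}\|+3/(25T^2)$. This gives $\sum_k\delta_k\le3KT^{-3/2}\le30K\rho$.

Finally, $\|z^k-z_\beta\|\le4$ for $k\le T$. For $k\ge T$ we have $g^k=0$, so

$$\|z^{k+1}-z_\beta\|\le\frac{\|z^k-z_\beta\|}{1+1/T}+\eta.$$

The remaining claims follow. ∎

The initial point has residual at most $\kappa/\beta_0\le3T\eta$ for $F_{2\beta_0}$, so the lemma applies to every phase. The last phase ends within $0.03+3T\eta<1/20$ of $x^*$. Each step increases $|u_i|$ by at most $\kappa+O(1/\lambda)$, so all $|u_i|$ stay below $\mathrm{poly}(\kappa)$.

### E.3 The compressed inner loop

**Lemma E.2.** *Step $k$ can be implemented in $O\big(d\log\kappa\,(1+\delta_k\rho^{-1}\log^2\kappa)\big)$ ticks. With probability at least $0.9$, all steps of all phases succeed within these bounds.*

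*Proof.* Write $p=p^k$, $\delta=\delta_k$ and $\hat x=\hat x^{k+1}$.

*A short path.* The map $\mathcal G(y)=y-\nabla\Phi(y)/(3\kappa)$ contracts by the factor $1-1/(3\kappa)$ and fixes $\hat x$. Consider

$$y^0=p,\qquad y^{t+1}=\frac{p+(t+1)\mathcal G(y^t)}{t+2}.$$

By induction, $|y^t-\hat x|\le\delta\min\{1,3\kappa/(t+1)\}$. Subtracting consecutive steps gives

$$(t+2)|y^{t+1}-y^t|\le(t+1)|y^t-y^{t-1}|+\frac{2\delta}{t+1},\qquad|y^1-y^0|\le\delta.$$

So $P=\mathrm{poly}(\kappa)$ iterations reach accuracy $\eta/(8\kappa)$ along a path of length $O(\delta\log^2\kappa)$.

Suppose each evaluation of $\mathcal G$ has error at most $\zeta=P^{-2}\min\{\rho,\eta/(8\kappa)\}$. Then the iterates move by at most $P\zeta$, and the path grows by at most $2\rho$. It remains to evaluate $\mathcal G$ to this accuracy.

*Estimating the gradient.* For every iteration $t$, create $S=\mathrm{poly}(\kappa)$ independent *slots* using public randomness. A slot consists of a uniform worker $i$, a uniform dither $U\in[-\frac12,\frac12]^d$, and a uniform set of $\lceil d/P\rceil$ coordinates. For $n\ge\kappa^{c_0}$, all slots of the whole run use distinct workers with probability at least $0.99$.

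As the iterates $y^0,\dots,y^t$ are produced, the server sends to each slot of iteration $t$ the successive increments of the integer vectors

$$m^{t'}=\mathrm{round}\big((y^{t'}-p)/s+U\big),\qquad t'\le t.$$

At iteration $t$, the worker forms $\tilde y=p+s(m^t-U)$. It returns the chosen coordinates of $\nabla M_i(\tilde y+\lambda u_i^k)$.

A slot replies only once, so $y^0,\dots,y^t$ are independent of its randomness. Hence $\tilde y-y^t$ is uniform on $[-s/2,s/2]^d$. After rescaling, the reply is an unbiased estimate of $\frac1n\sum_i\nabla\widetilde M_i(y^t+\lambda u_i^k)$, with second moment $\mathrm{poly}(\kappa)$.

Rounding the reply to accuracy $1/\mathrm{poly}(\kappa)$ takes $O((d/P)\log\kappa)$ bits. Choose $S$ large enough and apply Chebyshev's inequality at each iteration, up to the first failure. With probability at least $0.99$, every evaluation in the run has error at most $\zeta$.

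*The downlink.* Given the iterates, each coordinate of $m^{t'+1}-m^{t'}$ takes one of two consecutive integer values, independently of the others. The expected $\ell_1$-norm is at most $d|y^{t'+1}-y^{t'}|/\rho$. By Hoeffding's inequality, the norm is at most

$$b=\big\lceil d|y^{t'+1}-y^{t'}|/\rho+d/P\big\rceil,$$

except with probability $e^{-2d/P^2}$. For $d\ge\kappa^{c_0}$, this holds for all slots and iterations with probability at least $0.99$.

There are at most $\binom{2d+b}b\le(e(1+2P))^b$ integer vectors of $\ell_1$-norm at most $b$. So an increment, together with the value of $b$, takes $O(b\log\kappa)$ bits. The links work in parallel. Summing over the $P$ iterations and adding $O(d\log\kappa)$ ticks for the final broadcast proves the lemma. ∎

By Lemmas E.1 and E.2, a phase takes $O(dK\log^3\kappa)$ ticks. The $O(\log\kappa)$ phases together take $O(d\kappa^{1/4}\log^5\kappa)$ ticks. We stop the protocol if it exceeds this budget.

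### E.4 Restarts

Return to general $L$ and $R$. Repeat the protocol $O(\log\log(4/\varepsilon))$ times. Select an output lying within $R/10$ of a majority of the outputs, and broadcast it to accuracy $R/10$ with $O(d)$ bits. The resulting point $\hat x$ is within $R/4$ of $x^*$, except with probability $1/(3\lceil\log_2(1/\varepsilon)\rceil)$.

Next we shift the gradients, as in DIANA [17]. Worker $i$ sends the nearest point $\hat g_i$ to $\nabla f_i(\hat x)$ in the lattice $\frac{LR}{16\sqrt d}\mathbb Z^d$. The server rounds the vectors $\hat g_i-\frac1n\sum_j\hat g_j$ up or down in each coordinate to lattice points $c_i$ with $\sum_ic_i=0$. It sends $c_i$ to worker $i$. Both messages take $O(d)$ bits, and $|\nabla f_i(\hat x)-c_i|\le LR/2$.

The functions $f_i(\hat x+x)-\langle c_i,x\rangle$ have average $f(\hat x+x)$ and satisfy Assumption 3.1 with $R/2$ in place of $R$. After $\lceil\log_2(1/\varepsilon)\rceil$ such restarts, the error is at most $\varepsilon R$ with probability at least $2/3$. This proves Theorem 3.2. ∎
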